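\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An explicit contraction for convex three-balls]{An explicit contraction for convex three-balls with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

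\begin{abstract}
Ach\'e, Maximo, and Wu showed that the metrics on the three-ball with non-negative Ricci curvature and strictly convex boundary form a path-connected space whose moduli space is contractible. We give a short proof, by constructing one diffeomorphism-equivariant homotopy of the whole space into a single orbit. The gluing and smoothing in the original argument are replaced by a reparametrization of the distance to the boundary, which changes the Ricci tensor by an exact formula.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is the closed unit ball in $\mathbb{R}^3$. Let $\cD$ be the space of smooth Riemannian metrics on $M$ with non-negative Ricci curvature and strictly convex boundary, in the $C^\infty$-topology, and let $\cC\subset\cD$ consist of those with positive Ricci curvature. The group $\Diff_+$ of orientation-preserving diffeomorphisms of $M$ acts on both spaces by pull-back. The purpose of this note is to give a short proof of the following result.

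\begin{theorem}[Ach\'e, Maximo, and Wu \cite{AMW}]\label{thmmain}
The space $\cD$ is path-connected and the moduli space $\cD/\Diff_+$ is contractible. The same holds with $\cC$ in place of $\cD$.
\end{theorem}

It follows at once from a more precise statement:

\begin{theorem}\label{thmhom}
There is a homotopy $H_t:\cD\to\cD$, $t\in[0,1]$, which commutes with all diffeomorphisms of $M$ and preserves $\cC$, such that $H_0=\id$ and $H_1(\cD)$ lies in a single $\Diff_+$-orbit.
\end{theorem}

In dimension three, the study of such spaces of metrics rests on Ricci flow. Hamilton \cite{Ham82} treated positive Ricci curvature on closed manifolds. Positive scalar curvature was treated by Marques \cite{Mar} and by Bamler and Kleiner \cite{BK}, and in the presence of a mean-convex boundary by Carlotto and Li \cite{CL}.

The proof in \cite{AMW} reduces Theorem \ref{thmmain} to Hamilton's theorem by doubling. A conformal change first makes the Ricci curvature positive near the boundary. Perelman's interpolation \cite{Per} then gives a $C^1$ metric on the double, which is smoothed and joined to the original metric by shifting the boundary. After running Ricci flow, the path is perturbed and shifted again to recover strict convexity. Contractibility is deduced from the vanishing of all homotopy groups. Perelman's gluing has since been generalized by Reiser and Wraith \cite{RW} and, for families of metrics, by Frerichs \cite{Fre}, building on B\"ar and Hanke \cite{BH}. Chow \cite{Cho} instead starts Ricci flow from the non-smooth double. These works preserve strict curvature inequalities, and need substantial estimates to do so.

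We keep the outline of \cite{AMW}: double, flow, and perturb. The main simplification is in the doubling. If $g=dr^2+g^r$ near the boundary, its double is $dr^2+g^{|r|}$, and we smooth \emph{the function} $|r|$ rather than the metric. The Ricci tensor of $dr^2+g^{\varphi(r)}$ is given by the identity \eqref{eqkey}, in which the only term that can be negative carries the factor $1-\varphi'^2$. A profile with $\varphi''\geq(1-\varphi'^2)/\eps$ absorbs this term, so non-negative Ricci curvature is preserved as it stands. Translating the profile gives the path back to $g$. Thus the preliminary conformal change, the interpolation, the $C^1$ smoothing, and the shifts all disappear. Since the construction is equivariant, it contracts the moduli space directly, and we need neither homotopy groups nor any information about the local structure of the quotient.

The metric $dr^2+g^{\varphi(r)}$ is induced on a hypersurface of $M\times\mathbb{R}$, so our doubling is an intrinsic form of the construction of Gromov and Lawson \cite{GL}, which was used to build isotopies in \cite{CL}. Related deformations appear in \cite{Gui,TGH} for non-negative sectional curvature and in \cite{Rei} for scalar curvature. The point added here is that, with a suitable profile, this idea applies to non-negative Ricci curvature and to all of $\cD$ at once.

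We use no result of \cite{AMW}. As there, we rely on the theorems of Hamilton and Cerf and on standard facts about Ricci flow, each stated where it is needed. Theorem \ref{thmhom} is proved in Section \ref{sect2} and Theorem \ref{thmmain} in Section \ref{sect3}. The continuity of Ricci flow at infinite time, which \cite{AMW} takes as known, is verified in the Appendix.

\section{Proof of Theorem \ref{thmhom}}\label{sect2}

For a metric $g$ on $M$, let $c_g:[0,w]\times\partial M\to M$ be the inward normal exponential map. It depends continuously on $g$, and it is an embedding for small $w$, locally uniformly in $g$. In this \emph{collar} we have $g=dr^2+g^r$. For $X$ tangent to the slices, we put
\[
A=-\tfrac12\,\partial_r g^r,\qquad K(X,X)=\Rm(X,\partial_r,\partial_r,X),
\]
with the sign for which $K>0$ on the round sphere. The boundary is convex if $A\geq0$ at $r=0$, and strictly convex if $A>0$ there. The words \emph{invariant} and \emph{equivariant} refer to the group of all diffeomorphisms of $M$.

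We have to choose small parameters continuously and invariantly. In the manner of Ebin \cite{Ebi}, give a path $g_t$ of metrics on a compact manifold the length $\int\|\partial_tg_t\|_{C^k(g_t)}\,dt$, and let $d_k$ be the resulting distance. The norms $C^k(g)$ are uniformly equivalent as $g$ ranges over a small $C^k$-ball, so $d_k$ induces the $C^k$-topology. Hence $d=\sum_k2^{-k}\min(1,d_k)$ is an invariant distance inducing the $C^\infty$-topology.

\begin{lemma}\label{lemmapar}
Let $\mathcal X$ be an invariant set of metrics on $M$, and let $Q(g,\eps)$ be an invariant condition on $g\in\mathcal X$ and $\eps>0$. Suppose that $Q(g,\eps)$ holds for all sufficiently small $\eps$, locally uniformly in $g$. Then there is a continuous invariant function $\eps:\mathcal X\to(0,\infty)$ such that $Q(g,\eps(g))$ holds for every $g$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $(h,\delta)\in\mathcal X\times(0,\infty)$ for which $\delta\geq1$ or $Q(h,\delta)$ fails, and put
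\[
\eps(g)=\tfrac12\inf\{d(g,h)+\delta : (h,\delta)\in Z\}.
\]
This function is invariant and Lipschitz, and it is positive by hypothesis. If $(g,\eps(g))$ were in $Z$, we would have $\eps(g)\leq\eps(g)/2$.
\end{proof}

Let $\cW$ be the space of metrics on $M$ with convex boundary whose Ricci curvature is non-negative on $M$ and positive at every point of $\partial M$. Let $\cS\subset\cW$ consist of the \emph{doubling} metrics, those $h$ for which $dr^2+h^{|r|}$ is smooth across $r=0$. We construct three equivariant homotopies:
\begin{itemize}
\item[(A)] one that bends $\cD$ into $\cS$;
\item[(B)] one that flows $\cS$ to round hemispheres inside $\cW$;
\item[(C)] one that pushes $\cW$ instantly into $\cD$.
\end{itemize}

\subsection{A: bending the collar}

\begin{proposition}\label{propA}
There is an equivariant homotopy $B_s$, $s\in[0,1]$, defined on $\cD$ and preserving positive Ricci curvature, such that
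\[
B_0=\id,\qquad B_s(\cD)\subset\cD\cap\cW\ \text{ for }0<s<1,\qquad B_1(\cD)\subset\cS.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lemmapar}, we can choose $\eps=\eps(g)$ so that $g\in\cD$ has a collar of width $2\eps$ on which
\begin{equation}\label{eqeps}
A>0\quad\text{and}\quad A>\eps K.
\end{equation}
Let $\rho:\mathbb{R}\to(0,\infty)$ be the smooth even function with
\[
\rho(\tau)=|\tau|\ \text{ for }|\tau|\geq1,\qquad
\rho'(\tau)=\tanh\big(\tan\tfrac{\pi\tau}{2}\big)\ \text{ for }|\tau|<1.
\]
It satisfies $\rho''\geq1-\rho'^2$. For $r\geq0$, put
\[
\varphi(r)=\eps\rho\Big(\frac r\eps+1-s\Big)-\eps(1-s).
\]
Then $\varphi(r)=r$ for $r\geq s\eps$, while for $0\leq r<s\eps$ we have
\begin{equation}\label{eqphi}
0\leq\varphi'<1,\qquad r\leq\varphi\leq s\eps,\qquad \varphi''\geq(1-\varphi'^2)/\eps.
\end{equation}
Define
\[
B_s(g)=dr^2+g^{\varphi(r)}\ \text{ on the collar},\qquad B_s(g)=g\ \text{ elsewhere}.
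\]
This is a smooth metric on $M$. It is equivariant in $g$ and continuous in $(s,g)$, and $B_0(g)=g$.

For any metric $dr^2+g^r$ in dimension three, the Riccati, Codazzi, and Gauss equations give
\begin{gather*}
K=\partial_rA+A^2,\qquad \Ric(\partial_r,\partial_r)=\tr K,\qquad
\Ric(\partial_r,X)=X(\tr A)-(\dv A)(X),\\
\Ric(X,X)=\Ric_{g^r}(X,X)-(\det A)|X|^2+K(X,X),
\end{gather*}
where $A^2$, $\tr$, $\det$, and $\dv$ are taken with respect to $g^r$. Write a tilde for quantities of $B_s(g)$ at $(r,x)$, and evaluate those of $g$ at $(\varphi(r),x)$. The two slices carry the same metric, and $\tilde A=\varphi'A$. Hence $\tilde K=\varphi'^2K+\varphi''A$. For $V=X+a\partial_r$ and $W=X+a\varphi'\partial_r$, it follows that
\begin{equation}\label{eqkey}
\begin{split}
\widetilde{\Ric}(V,V)=\Ric(W,W)&+\varphi''\big(A(X,X)+a^2\tr A\big)\\
&+(1-\varphi'^2)\big((\det A)|X|^2-K(X,X)\big).
\end{split}
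\end{equation}
By \eqref{eqeps} and \eqref{eqphi}, for $r<s\eps$ and $V\neq0$ we get
\[
\widetilde{\Ric}(V,V)\geq\frac{1-\varphi'^2}{\eps}\big((A-\eps K)(X,X)+a^2\tr A\big)>0.
\]
So $B_s(g)$ has positive Ricci curvature on $\{r<s\eps\}$, and it equals $g$ elsewhere.

At the boundary, $\tilde A=\rho'(1-s)A$, which is positive for $s<1$ and zero for $s=1$. Finally, for $s=1$ the function $\varphi(r)=\eps\rho(r/\eps)$ is smooth and even, so $B_1(g)$ is doubling.
\end{proof}

\subsection{B: flowing to a hemisphere}

Write $R$ for the scalar curvature and $\bar R$ for its average. We use Hamilton's theorem in the following form.

\begin{theorem}[\cite{Ham82}, {\cite[\S9]{Ham86}}]\label{thmham}
Let $h$ be a metric on $S^3$ with non-negative Ricci curvature. The volume-preserving Ricci flow
\[
\partial_th=-2\Ric+\tfrac23\bar R\,h,\qquad h(0)=h,
\]
has a unique solution for all $t\geq0$. It has positive Ricci curvature for $t>0$ and converges smoothly to a metric $h(\infty)$ of constant positive curvature.
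\end{theorem}

Here \cite{Ham86} supplies the positivity: by the strong maximum principle, the kernel of $\Ric$ is parallel for small $t>0$, and $S^3$ has no flat de Rham factor.

\begin{lemma}\label{lemmacont}
In Theorem \ref{thmham}, the metric $h(t)$ depends continuously on the pair $(h,t)$ for $t\in[0,\infty]$.
\end{lemma}

The proof is in the Appendix.

\begin{proposition}\label{propB}
There is an equivariant homotopy $F_s:\cS\to\cW$, $s\in[0,1]$, such that $F_0=\id$, the metric $F_s(h)$ has positive Ricci curvature for $s>0$, and $(M,F_1(h))$ is isometric to a unit hemisphere.
\end{proposition}

\begin{proof}
Given $h\in\cS$, give the double of $M$ the smooth structure defined by the collar of $h$. The double is then a three-sphere on which $h$ extends by reflection to a smooth metric. Let $h(t)$ be its flow, and set
\[
F_s(h)=\Big(\frac{\pi^2}{\vol(M,h)}\Big)^{2s/3}\,h\Big(\frac{s}{1-s}\Big)\Big|_M .
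\]
By uniqueness of the flow, $F_s$ is equivariant and the reflection is an isometry of $h(t)$ for all $t\in[0,\infty]$. Its fixed set $\partial M$ therefore stays totally geodesic. In particular, $(M,F_1(h))$ is a round hemisphere of volume $\pi^2$, hence of radius one.

It remains to check continuity, since the smooth structure on the double depends on $h$. We match the collars, as in \cite{BH}. Fix $h_0\in\cS$ and a cutoff function $\zeta$ that is supported in a thin collar of $h_0$ and equals $1$ near $\partial M$. For $h$ near $h_0$, the map
\[
\psi_h=\id+\zeta\cdot(c_h\circ c_{h_0}^{-1}-\id):M\to M\subset\mathbb{R}^3
\]
fixes $\partial M$ and is $C^1$-close to the identity. It is thus a diffeomorphism, and it depends continuously on $h$. Near $\partial M$, the metrics $\psi_h^*h$ all have the collar of $h_0$, so their doubles form a continuous family on one smooth manifold. By Lemma \ref{lemmacont}, $F_s(h)=(\psi_h^{-1})^*F_s(\psi_h^*h)$ is continuous in $(s,h)$.
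\end{proof}

\subsection{C: restoring strict convexity}

The last step is a conformal version of the perturbation in \cite{AMW}.

\begin{proposition}\label{propC}
There is an equivariant homotopy $P_s$, $s\in[0,1]$, defined on $\cW$ and preserving positive Ricci curvature, such that $P_0=\id$ and $P_s(\cW)\subset\cD$ for $s>0$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ on $[0,\infty)$ that vanishes on $[1,\infty)$ and has $\chi'(0)=-1$. For $h\in\cW$ and small $\eta>0$, let $u=\eta^3\chi(r/\eta)$, extended by zero. Locally uniformly in $h$, we have $\|u\|_{C^2}=O(\eta)$, and the Ricci curvature of $h$ has a positive lower bound on a collar of fixed width. By Lemma \ref{lemmapar}, we can therefore choose $\eta=\eta(h)$ so that $h$ has a collar of width $2\eta$ and
\[
P_s(h)=e^{2su}h
\]
has positive Ricci curvature on $\{r\leq\eta\}$ for all $s\in[0,1]$. Elsewhere $P_s(h)=h$. The second fundamental form of the boundary becomes
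\[
e^{su}\big(A-s(\partial_ru)\,h^0\big)=e^{su}\big(A+s\eta^2h^0\big),
\]
which is positive for $s>0$.
\end{proof}

\subsection{The homotopy}

Let $G_t=B_{2t}$ for $t\leq\frac12$, and $G_t=F_{2t-1}\circ B_1$ for $t\geq\frac12$. Then $G_t(\cD)\subset\cD$ for $t<\frac12$, and $G_t(\cD)\subset\cW$ for $t>0$. Hence
\[
H_t=\begin{cases}G_t, & 0\leq t\leq\frac14,\\[2pt] P_{t-1/4}\circ G_t, & \frac14\leq t\leq1,\end{cases}
\]
is an equivariant homotopy $\cD\to\cD$ that starts at the identity and preserves $\cC$. Every metric in $G_1(\cD)$ is a unit hemisphere. Such metrics form one $\Diff_+$-orbit, because the hemisphere has an orientation-reversing isometry. Since $P_{3/4}$ is equivariant, $H_1(\cD)$ also lies in one $\Diff_+$-orbit. This proves Theorem \ref{thmhom}. \qed

\section{Proof of Theorem \ref{thmmain}}\label{sect3}

The projection $\cD\to\cD/\Diff_+$ is open, so its product with the identity of $[0,1]$ is a quotient map. Thus $H$ descends to a homotopy from the identity of $\cD/\Diff_+$ to a constant map, and the moduli space is contractible.

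The path $t\mapsto H_t(g)$ joins any $g\in\cD$ to one fixed $\Diff_+$-orbit. By Cerf's theorem \cite{Cerf}, the group $\Diff_+$ is path-connected. So is this orbit, and hence so is $\cD$.

Both arguments apply to $\cC$, which is invariant and is preserved by $H$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lemmacont}}

On a closed manifold, Ricci flow depends continuously on the initial metric in the $C^\infty$-topology, uniformly on compact intervals of existence \cite[Theorem A]{BGI}; see also \cite{BGIM}. Rescaling gives the same for the volume-preserving flow, which settles finite $t$. For $t=\infty$ we follow the exponential decay argument of \cite[\S17]{Ham82}; compare \cite{FGKO} for quarter-pinched metrics.

Let $h_i\to h$ and $t_i\to\infty$, where $t_i=\infty$ is allowed. We must show that $h_i(t_i)\to h(\infty)$. After scaling, $h(\infty)$ has curvature one. By the finite-time case, we can choose finite times $T_i\leq t_i$ tending to infinity so slowly that $h_i(t)\to h(\infty)$ uniformly for $t\in[T_i-1,T_i]$. For large $i$, let $T_i'\in(T_i,\infty]$ be maximal such that
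\begin{equation}\label{eqpinch}
|\Ric-2h_i|\leq\tfrac1{10}\quad\text{on }[T_i-1,T_i').
\end{equation}

On this interval, the trace-free Ricci tensor $E$ of $h_i(t)$ satisfies
\[
(\partial_t-\Delta)|E|^2=-2|\nabla E|^2+\tfrac23(R-2\bar R)|E|^2-8\tr E^3\leq-2|E|^2 .
\]
The equality is Hamilton's evolution equation \cite[\S\S10, 17]{Ham82}, and the inequality holds because $|E|\leq\frac1{10}$ and $|R-6|\leq\frac15$. Write $\|\cdot\|$ for the supremum norm. By the maximum principle, on $[T_i,T_i')$ we have
\[
\|E\|\leq m_i\,e^{-(t-T_i)},\qquad\text{where } m_i=\|E(T_i)\|\to0 .
\]

By Shi's estimates \cite{Shi}, a curvature bound on a time interval of length one bounds every covariant derivative of the curvature at the end of that interval. So \eqref{eqpinch} bounds each $\|\nabla^kE\|$ on $[T_i,T_i')$, independently of $i$ and $t$. Landau's inequality along geodesics gives $\|\nabla U\|^2\leq C\|U\|\,\|\nabla^2U\|$ for any tensor $U$, with $C$ independent of the metric. By iteration,
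\[
\|\nabla^kE\|\leq C_k\|E\|^{1/2}\|\nabla^{2k}E\|^{1/2}\leq C_k'\,m_i^{1/2}e^{-(t-T_i)/2}.
\]
The Bianchi identity $dR=6\dv E$ and Myers' diameter bound give estimates of the same form for $R-\bar R$ and its derivatives. They therefore hold for
\[
\partial_th_i=-2E-\tfrac23(R-\bar R)h_i .
\]

Consequently, for each $k$, the path $h_i(t)$, $t\in[T_i,T_i')$, has $d_k$-length $O(m_i^{1/2})$. So $h_i(t)\to h(\infty)$ smoothly, uniformly for $t\in[T_i,T_i')$. In particular, the left side of \eqref{eqpinch} tends to zero uniformly there, and maximality forces $T_i'=\infty$ for large $i$. Hence $h_i(t_i)\to h(\infty)$. \qed

\end{document}
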